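# Sharp convergence of Hermitian Yang–Mills connections at an arbitrary wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a semistable bundle on a compact Gauduchon manifold $(X,\omega_0)$. We prove that the Hermitian Yang–Mills connections of $E$ for nearby Gauduchon metrics converge to the connection of the Jordan–Hölder graded sheaf, which may have arbitrary singularities and automorphisms. We obtain the optimal rate in $L^2$ on all of $X$, including the bubbling region. We also prove pointwise estimates outside an explicit shrinking neighbourhood of the singular set, and we identify the bubbling cycle with an error term. No energy bound is assumed.

## 1. Results

Let $X$ be a compact connected complex manifold of dimension $n\ge2$. A Hermitian metric $\omega$ is *Gauduchon* if $\partial\bar\partial\omega^{n-1}=0$, and *balanced* if $d\omega^{n-1}=0$. Degrees and slopes $\mu_\omega$ are computed against $\omega^{n-1}/(n-1)!$. A bundle is $\omega$-polystable if and only if it has a Hermite–Einstein (HE) metric, meaning $i\Lambda_\omega F=\lambda_\omega\mathrm{Id}$ with $\lambda_\omega=2\pi\mu_\omega/\mathrm{Vol}_\omega(X)$ [Do, UY, LY]. Its Chern connection is then called Hermitian Yang–Mills (HYM).

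Let $E$ be a bundle that is semistable for a Gauduchon metric $\omega_0$. Choose a Jordan–Hölder filtration $0=E_0\subset\dots\subset E_q=E$, with torsion-free stable quotients $G_j$, and put $G=\bigoplus G_j$. The problem is to describe the $\omega$-HYM connection of $E$ as $\omega\to\omega_0$.

### Previous results

* Clarke and Tipler [CT] proved convergence to the HYM connection of $G$ for Kähler metrics, when $G$ is locally free and $\operatorname{Aut}G$ is abelian.
* Delloque [De] removed the abelian hypothesis, allowed balanced metrics, and proved a square-root rate. He still requires $G$ to be locally free. He states the Gauduchon case as an expectation, since his moment map method does not apply there.
* Klemyatin [Kl] allowed singular $G$. For Kähler metrics he proved subsequential Uhlenbeck convergence to $G^{**}$, and identified the blow-up set and its multiplicities. His theorem gives no rate. He notes that his identification of the blow-up set does not extend to non-Kähler manifolds.

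For non-Kähler metrics and $n\ge3$ there is a further obstacle: topology does not control the Yang–Mills energy. The compactness theorem of [CW] assumes an energy bound. Pan [Pa] records that it is unclear even whether the HE metric of a stable reflexive sheaf has finite energy.

### The main theorem

Let $Z$ and $S\subset Z$ be the sets where $G$ and $G^{**}$ respectively fail to be locally free. They have codimension at least $2$ and $3$. Put $X^\circ=X\setminus Z$. Let $\mathcal C=\sum m_YY$ be the codimension-two cycle of $G^{**}/G$, where $m_Y$ is its generic length along $Y$.

Let $K=\bigoplus K_j$ be the $\omega_0$-HE metric on $G^{**}|_{X\setminus S}$ (see §3), with Chern connection $A_0$. Using $\omega_0$-balls, define on $X^\circ$
$$\rho(x)=\sup\{t\le1:\ B_t(x)\cap Z=\emptyset,\ |F_K|\le t^{-2}\text{ on }B_t(x)\}.$$
If $G^{**}$ is locally free, as it is on surfaces and in rank two, then $\rho$ is comparable to $\min(1,\operatorname{dist}(\cdot,Z))$.

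Fix a $C^\infty$-bounded set $\mathcal U$ of Gauduchon metrics. For $\omega\in\mathcal U$ put
$$\varepsilon_k=\|\omega-\omega_0\|_{C^k},\qquad\varepsilon=\varepsilon_0,\qquad\delta=\max_j|\mu_\omega(G_j)-\mu_\omega(E)|,\qquad\eta=\sqrt\delta+\varepsilon .$$
Then $\delta\le C\varepsilon$ and $\eta^2\le C\varepsilon$.

**Theorem 1.** *The curvature $F_K$ is square integrable. There are constants $C,C_k$, depending only on $X,\omega_0,\mathcal U$ and the sheaves $G_j$, with the following property. Let $\omega\in\mathcal U$ satisfy $\varepsilon\le1/C$, and let $H$ be an $\omega$-HE metric on $E$ with Chern connection $A$. Then there is a smooth unitary isomorphism $u:(E,H)\to(G,K)$ over $X^\circ$ such that, with $a=u_*A-A_0$, the following hold.*

1. *$\|F_H\|_{L^2}\le C$ and*
$$\|a\|_{L^2(X^\circ)}\le C(\sqrt\delta+\varepsilon).$$
*If $\omega$ is balanced, then $\|u'_*A-A_0\|_{L^2}\ge\sqrt\delta/C$ for every smooth unitary isomorphism $u'$ over $X^\circ$.*

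2. *If $\rho(x)^{n-1}\ge C\eta$, then for all $k\geq 0$*
$$|\nabla_{A_0}^ka|(x)\le C_k(\sqrt\delta+\varepsilon_k)\,\rho(x)^{-n-k}.$$

3. *If $x\in Z$, $0<t\le1/C$ and $t^{n-1}\ge C\eta$, then $\sup_{B_t(x)}|F_H|>t^{-2}$.*

4. *For every smooth $(n-2,n-2)$-form $\xi$,*
$$\Big|\int_X(\operatorname{tr}F_H^2-\operatorname{tr}F_K^2)\wedge\xi-8\pi^2\!\int_{\mathcal C}\xi\Big|\le C\min\Big\{\eta\|\partial\bar\partial\xi\|_\infty,\ \varepsilon\big\|(1+|F_K|)\,\partial\bar\partial\xi\big\|_\infty\Big\}.$$

In particular, as $\omega\to\omega_0$ the whole family converges smoothly on compact subsets of $X^\circ$, its blow-up set is exactly $Z$, and its bubbling cycle is $\mathcal C$.

The estimates are new for singular $G$, even on projective surfaces. Outside the Kähler case, the energy bounds and the identification of the bubbling are also new. The constants do not depend on the extensions that build $E$ from the $G_j$. We claim optimality only for the $L^2$ rate.

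The locally free case gives the Gauduchon continuity statement expected in [De], and contains the theorem of [CT].

**Corollary 2.** *Suppose $G$ is locally free. If $\omega\in\mathcal U$ is close to $\omega_0$ and $E$ is $\omega$-semistable, then $\mathrm{Gr}_\omega(E)$ is locally free. In a suitable unitary gauge, its HYM connection satisfies $\|A-A_0\|_{C^k(X)}\le C_k(\sqrt\delta+\varepsilon_k)$ for all $k$.*

**Example.** On $\mathbb P^1\times\mathbb P^1$ let $\mathcal M=\mathcal O(1,-1)$ and fix a point $y$. Since $H^2(\mathcal M^2)=0$, the Serre construction gives a bundle
$$0\to\mathcal M\to E\to\mathcal M^{-1}\otimes I_y\to0 .$$
Take a linear path of Kähler metrics with $\deg_{\omega_t}\mathcal M=-t$. A line subsheaf of $E$ either lies in $\mathcal M$ or is $\mathcal M^{-1}(-D)$ for an effective divisor $D\ni y$. So $E$ is stable for small $t>0$. By Theorem 1, the $L^2$ distance modulo gauge from $A_t$ to $A_0$ is comparable to $\sqrt t$, and the curvature exceeds $c/t$ somewhere within distance $C\sqrt t$ of $y$.

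### Method and quoted tools

We write $\operatorname{tr}F_H^2-\operatorname{tr}F_K^2-8\pi^2[\mathcal C]=2i\partial\bar\partial\Psi$, where the main part of $\Psi$ is a positive form that dominates $|a|^2$. The key step, Lemma 7, bounds this form by a *small multiple* of the energy, by restricting to complex lines. This yields the energy bound. A stopping-time argument then yields the sharp rate.

Besides Pan's existence theorem, stated in §3, we use the following facts.

**(T1) Small energy regularity** [CW, §2.2]. There are $\epsilon_*,t_0>0$ such that a smooth HYM connection on $B_t(x)$, with $t\le t_0$ and $t^{4-2n}\int_{B_t}|F|^2\le\epsilon_*$, satisfies $|F|\le t^{-2}$ on $B_{t/4}(x)$. For a nonzero Einstein constant, apply [CW] to the endomorphism bundle. In our applications $\operatorname{tr}F$ is the HE curvature of a fixed line bundle, so it is uniformly bounded. A bound on $F$ gives interior bounds on all its derivatives.

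**(T2) Fefferman–Phong inequality** [Fe]. If $V\ge0$ and $\int_{B_t}V^{3/2}\le Ct^{2n-3}$ for all balls, then $\int_XVv^2\le C'\|v\|^2_{W^{1,2}}$.

**(T3) Local Riemann–Roch** [AH]. Suppose a complex of bundles resolves a sheaf supported in codimension two. Then its class $\mathrm{ch}_2$ with supports is the fundamental cycle of that sheaf.

**(T4) Volumes of tubes.** For $r\le t$, the $r$-neighbourhood of an analytic subset of $X$ of codimension at least $c$ meets any ball $B_t$ in volume at most $Cr^{2c}t^{2n-2c}$. This follows from Lelong's density bounds [Dem, Ch. III].

## 2. Local identities

In this section $E$ is any bundle filtered by subbundles over any Hermitian manifold, and $H$ and $K=\bigoplus K_j$ are arbitrary metrics on $E$ and $G$. The identities therefore also apply after restriction to complex submanifolds. They are versions of the formulas of [Do, UY, Si].

Put $L=i\Lambda\partial\bar\partial$. The $H$-orthogonal splitting identifies $E$ smoothly with $G$. Then $\bar\partial_E=\bar\partial_G+\beta$ with $\beta$ strictly upper triangular, and $H$ becomes a block diagonal metric $H_G=Ke^s$. We take $u=e^{s/2}$, so
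$$a^{0,1}=u\beta u^{-1}-(\bar\partial u)u^{-1}.$$
We measure $\beta$, $F_H$ and $F_{H_G}$ with $H$, and other tensors with $K$. For a constant $\lambda$ put
$$\mathcal R=i\Lambda(F_{H_G}-F_K)=i\Lambda\bar\partial(e^{-s}\partial_Ke^s),\qquad f=|i\Lambda F_{H_G}-\lambda|+|i\Lambda F_K-\lambda| .\tag{1}$$

Let $\pi_j$ be the orthogonal projection onto $E_j$, and let $\ell_j=\sum_{k\le j}\operatorname{tr}s_k$. The Gauss–Codazzi equations give
$$|F_{H_G}-\operatorname{diag}F_H|\le C|\beta|^2,\qquad L\ell_j=|\bar\partial\pi_j|^2+i\Lambda\operatorname{tr}\big(\pi_j(F_K-F_H)\big),\tag{2}$$
and $\sum_j|\bar\partial\pi_j|^2$ is comparable to $|\beta|^2$.

At a point, take a $K$-unitary eigenbasis of $s$, with eigenvalues $x_a$. Write $x_{ab}=x_a-x_b$ and $\sigma_{ab}=(\bar\partial s)_{ab}$. If $\Xi$ is a smooth function and $\phi=\Xi'$, then $\partial\operatorname{tr}\Xi(s)=\operatorname{tr}(\phi(s)e^{-s}\partial_Ke^s)$. Applying $\bar\partial$ gives
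$$L\operatorname{tr}\Xi(s)=\sum_{a,b}\frac{\phi(x_a)-\phi(x_b)}{x_{ab}}\,\frac{e^{x_{ab}}-1}{x_{ab}}\,|\sigma_{ab}|^2-\operatorname{tr}(\phi(s)\mathcal R).\tag{3}$$
The last term involves only diagonal entries, so its size is at most $|\phi(s)|f$. Taking $\Xi=x^2/2$ and keeping the terms $a=b$, we get
$$L\sqrt{\kappa^2+|s|^2}\ge-f\qquad(\kappa>0).\tag{4}$$

Define
$$\Theta=i\operatorname{tr}(\beta^*\wedge\beta)+\sum_{a,b}\frac{e^{x_{ab}}-1-x_{ab}}{x_{ab}^2}\,i\,\overline{\sigma_{ab}}\wedge\sigma_{ab},\qquad\theta=\Lambda\Theta,\qquad\Psi=\Theta+i\operatorname{tr}(sF_K).$$
The $(1,1)$-form $\Theta$ is semipositive. The entries of $(\bar\partial u)u^{-1}$ are $\sigma_{ab}(e^{x_{ab}/2}-1)/x_{ab}$, and for all real $x$ we have $(e^{x/2}-1)^2\le e^x-1-x\le x(e^x-1)$. Hence
$$|a|^2+\big|d|s|\big|^2\le C\theta,\qquad\theta\le|\beta|^2+\tfrac12L|s|^2+|s|f.\tag{5}$$

**Lemma 3.** *There is a path of connections $D_t$ from the Chern connection of $K$ to that of $H$ whose Chern–Simons form $2\int\operatorname{tr}(\dot D_t\wedge F_t)\,dt$ equals $-2i\partial\Psi$. In particular $\operatorname{tr}F_H^2-\operatorname{tr}F_K^2=2i\partial\bar\partial\Psi$.*

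*Proof.* First follow the Chern connections of $Ke^{ts}$ on $G$. Here $\dot D_t=\partial_ts:=e^{-ts}(\partial_Ks)e^{ts}$, so the contribution is $2\partial\int_0^1\operatorname{tr}(sF_t)\,dt$. Since
$$\tfrac d{dt}\operatorname{tr}(sF_t)=\operatorname{tr}(\partial_ts\wedge\bar\partial s)+\tfrac12\bar\partial\partial|s|^2,$$
this equals $2\partial\big[\operatorname{tr}(sF_K)+\int_0^1(1-t)\operatorname{tr}(\partial_ts\wedge\bar\partial s)\,dt\big]$. Note that $\int_0^1(1-t)e^{tx}dt=(e^x-1-x)/x^2$.

Let $D$ be the endpoint. Next follow $D+t\beta$, which contributes zero by triangularity.

Finally follow $D+\beta-t\beta^*$. Integrability gives $\bar\partial\beta=-\beta\wedge\beta$ and $\partial\beta^*=\beta^*\wedge\beta^*$. So this path contributes
$$-2\operatorname{tr}(\beta^*\wedge\partial\beta)+2\operatorname{tr}(\beta^*\wedge\beta^*\wedge\beta)=2\partial\operatorname{tr}(\beta^*\wedge\beta).\qquad\square$$

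## 3. The limiting connection

All estimates below are uniform for $\omega\in\mathcal U\cup\{\omega_0\}$ near $\omega_0$. Let $\chi_r$ be cutoff functions that vanish within distance $r$ of $Z$, equal $1$ beyond distance $2r$, and satisfy $|\nabla^k\chi_r|\le Cr^{-k}$ for $k\le 2$.

**Lemma 4.** *Let $v\in C^\infty(X^\circ)\cap L^4(X)$ satisfy $Lv\ge-g$ with $0\le g\in L^1$. Then $Lv$ is integrable and equals the distributional $Lv$ on $X$. Moreover $\int Lv\,dV_\omega=0$ and $\|v-\bar v\|_{L^1}\le C\|g\|_{L^1}$, where $\bar v$ is the mean of $v$.*

*Proof.* By (T4) and Hölder's inequality, $\int|v|(|\nabla\chi_r|+|\nabla^2\chi_r|)=O(r)$. Thus $\int\chi_rw\,Lv\to\int vL^*w$ for smooth $w$. The Gauduchon condition says $L^*1=0$. Taking $w=1$ and using Fatou's lemma gives $Lv\in L^1$. The distributional identity, $\int Lv=0$, and $\|Lv\|_{L^1}\le2\|g\|_{L^1}$ follow. The last claim is dual to the solvability of $L^*w=h$, for $h$ of mean zero, with $\|w\|_\infty\le C\|h\|_\infty$. ∎

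HE metrics on stable reflexive sheaves are due to Bando and Siu [BS] in the Kähler case, and to Chen–Zhang [CZ] and Pan in the Gauduchon case. We use the following consequence of [Pa, Theorem C] and the setup preceding it.

> Let $\mathcal F$ be an $\omega_0$-stable reflexive sheaf with singular set $S'$. There are a modification $\hat X\to X$, isomorphic over $X\setminus S'$, and a metric $\hat K$ on $\mathcal F|_{X\setminus S'}$ that extends smoothly to the pullback of $\mathcal F$ modulo torsion, which is a bundle. There is a quasi-plurisubharmonic function $\psi\le-1$, smooth off $S'$, such that $\omega_0+i\partial\bar\partial\psi$ dominates a Hermitian metric of $\hat X$. Finally, $\mathcal F|_{X\setminus S'}$ has a smooth HE metric $K=\hat Ke^{\hat s}$ with $\hat s\le C\,\mathrm{Id}$ and $|\hat s|\le C|\psi|$.

**Proposition 5.** *This metric has $F_K\in L^2$. Moreover $\det K$ extends smoothly to $\det\mathcal F$, and $|\hat s|\le C(1+|\log d|)$, where $d=\operatorname{dist}(\cdot,S')$.*

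*Proof.* We may assume $S'\ne\emptyset$. Let $h$ be a smooth metric on $\det\mathcal F$. By the Łojasiewicz inequality, $\log(\det\hat K/h)=O(1+|\log d|)$. Quasi-plurisubharmonic functions lie in every $L^p$ with $p<\infty$, so $v=\log(\det K/h)\in L^4$. The function $Lv$ extends smoothly to $X$, so $v$ is smooth by Lemma 4. In particular the Einstein constant is the one prescribed by the slope. It also follows that $\operatorname{tr}\hat s=O(1+|\log d|)$. Together with $\hat s\le C$, this bounds $|\hat s|$ as claimed.

Since $\operatorname{codim}S'\ge3$, the shell $\Sigma_r=\{r\le d\le2r\}$ has volume $O(r^6)$. The curvature of $\hat K$ is smooth on $\hat X$, so $|F_{\hat K}|\le C(n+L\psi)$. Integrate this against a cutoff function for the shell and use $\psi\in L^6$. This gives
$$\int_{\Sigma_r}|F_{\hat K}|\le Cr^{-2}r^5=Cr^3 .$$

Apply §2 to the pair $(\hat K,K)$ with the trivial filtration, and call the resulting form $\hat\Psi$. Integrating (5) against the same cutoff gives, for small $r$,
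$$\int_{\Sigma_r}|\hat\Psi|\le Cr^4|\log r|^2+Cr^3|\log r|\le Cr^{5/2}.$$
Summing over dyadic shells shows that $\hat\Psi\in L^1$.

Recall the pointwise identity
$$\operatorname{tr}F^2\wedge\frac{\omega^{n-2}}{(n-2)!}=(|F|^2-|\Lambda F|^2)\,dV.\tag{6}$$
Pair Lemma 3 with $\chi_r\omega_0^{n-2}$, where $\chi_r$ now cuts off $S'$. The form $\operatorname{tr}F_{\hat K}^2\wedge\omega_0^{n-2}$ is smooth on $\hat X$, hence integrable. We obtain
$$\int\chi_r|F_K|^2\le C+C\|\hat\Psi\|_{L^1}+Cr^{-2}r^{5/2}.$$
Let $r\to0$. ∎

We take $K_j$ to be this metric on $G_j^{**}$. On endomorphisms put $\nabla=\nabla_{A_0}$ and $\mathcal L=\frac i2\Lambda_\omega(\partial_K\bar\partial-\bar\partial\partial_K)$. Then
$$L|P|^2=2\operatorname{Re}\langle\mathcal LP,P\rangle+|\nabla P|^2,\qquad L\sqrt{\kappa^2+|P|^2}\ge-|\mathcal LP|.\tag{7}$$

For bounded smooth sections $P$ of $\operatorname{End}G_j$ over $X^\circ$ we claim that
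$$\|P\|_{L^2}\le C\Big(\|\nabla P\|_{L^2}+\Big|\int\operatorname{tr}P\,dV_{\omega_0}\Big|\Big),\qquad\|P\|_{L^1}\le C\Big(\|\mathcal LP\|_{L^1}+\Big|\int\operatorname{tr}P\,dV_{\omega_0}\Big|\Big).\tag{8}$$

Suppose one of these fails. Take $P_k$ of norm one for which the bracket tends to zero. We may assume that the corresponding metrics $\omega$ converge smoothly. Then $|P_k|$ converges in the relevant norm on $X$ to a nonzero constant. This follows from the scalar Poincaré inequality in the first case, since $Z$ is removable for $W^{1,2}$, and from (7) and Lemma 4 in the second.

By local compactness, a subsequence of $P_k$ converges on $X^\circ$ to a section $P$ of constant nonzero length. No mass escapes to $Z$, so $\int\operatorname{tr}P=0$. We have $\nabla P=0$; in the second case this follows from $\mathcal LP=0$ and (7). Thus $P$ is holomorphic and extends to an endomorphism of the stable sheaf $G_j^{**}$. It is therefore a scalar, which is a contradiction. This proves (8).

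## 4. First estimates and the identity of currents

From now on $H$ is as in Theorem 1, $\lambda=\lambda_\omega$, and $\varepsilon$ is small. We apply §2 on $X^\circ$.

On a suitable modification, isomorphic over $X^\circ$, the filtration extends to a filtration by subbundles. There $i\operatorname{tr}(\beta^*\wedge\beta)$ is a smooth form. The metrics $H_G$ and $\hat K$ are smooth metrics on two bundles that are identified meromorphically in both directions. The Łojasiewicz inequality and Proposition 5 therefore give
$$|s|=O(1+|\log\operatorname{dist}(\cdot,Z)|),\qquad(1+|s|)|\beta|^2\in L^1 .\tag{9}$$
The implied constants in (9) depend on $H$. We use (9) only to justify integrations.

Integrating (2) with Lemma 4 gives $\int|\bar\partial\pi_j|^2=2\pi\operatorname{rk}(E_j)(\mu_\omega(E)-\mu_\omega(E_j))$. Consequently
$$\|\beta\|_{L^2}^2\le C\delta,\qquad f\le C|\beta|^2+C\varepsilon(1+|F_K|),\qquad\|f\|_{L^1}\le C\varepsilon.\tag{10}$$
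In particular $|s|f\in L^1$. By (3), (5) and Lemma 4 applied to $|s|^2$, we get $\theta\in L^1$. Hence $|s|\in W^{1,2}(X)$ and $\Psi\in L^1$.

Fix a smooth, odd, bounded function $\phi$ with $0<\phi'\le1$ and $\phi(x)=x$ on $[-3,3]$. Multiplying each $K_j$ by a constant changes neither $A_0$ nor the assertions of the theorem. So we may normalise $\int\operatorname{tr}\phi(s_j)\,dV_{\omega_0}=0$. We have
$$0\le\frac{\phi(x_a)-\phi(x_b)}{x_{ab}}\le\frac C{1+|x_{ab}|}\le C\,\frac{e^{x_{ab}}-1}{x_{ab}} .$$
Integrating (3) thus gives $\|\nabla\phi(s)\|_{L^2}^2\le C\delta+C\varepsilon\|\phi(s)\|_{L^2}$. With (8), this proves the first of the estimates
$$\|\phi(s)\|_{L^2}+\|\nabla\phi(s)\|_{L^2}\le C\eta,\qquad\|s\|_{L^1}\le C\eta.\tag{11}$$
For the second, (4) and Lemma 4 show that $|s|$ is within $C\varepsilon$ of its mean in $L^1$. Since $\|\min(|s|,1)\|_{L^1}\le C\eta$ and $\eta$ is small, that mean is at most $C\eta$.

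The next statement is a singular Bott–Chern formula of the kind proved by Sibley and Wentworth [SW]. The idea of computing multiplicities on transverse slices is also taken from there.

**Proposition 6.** *As currents on $X$,*
$$\operatorname{tr}F_H^2-\operatorname{tr}F_K^2-8\pi^2[\mathcal C]=2i\partial\bar\partial\Psi.\tag{12}$$

*Proof.* In coordinates, every test form is a finite sum of forms $w\,p^*dV$, with $w$ a test function and $p:\mathbb C^n\to\mathbb C^{n-2}$ a linear surjection. By Fubini's theorem it suffices to prove (12) on almost every fibre of $p$.

By Sard's theorem, almost every fibre misses $S$ and meets $Z$ only transversally, at general points $y$ of codimension-two components $Y$. Near such a point the reflexive sheaves $E_j$ and $G_j^{**}$ are locally free, and $K$ is smooth. On a small ball $B$ about $y$ in the fibre, Lemma 3 shows that the distribution
$$U=\operatorname{tr}F_H^2-\operatorname{tr}F_K^2-2i\partial\bar\partial\Psi$$
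is supported at $y$.

On the fibre we have $|s|=O(|\log|z-y||)$. Integrate (2), and then (5), against cutoffs for the annulus $r\le|z-y|\le2r$. The integral of $|\beta|^2$ over this annulus is $O(r^2|\log r|)$, and that of $|\Psi|$ is $O(r^2|\log r|^2)$. Thus $\int_{|z-y|<r}|\Psi|=o(r)$. Cutting off at radius $r\to0$ shows that $U$ annihilates every test function vanishing at $y$. So $U$ is a multiple of the Dirac mass at $y$.

By Lemma 3 this multiple is
$$\int_B(\operatorname{tr}F_H^2-\operatorname{tr}F_K^2)-\int_{\partial B}\mathrm{CS},$$
where $\mathrm{CS}$ is the Chern–Simons form. This is $8\pi^2$ times the relative number $\mathrm{ch}_2([G^{**}]-[E])$ on $(B,\partial B)$, where the two bundles are identified on $\partial B$ by a smooth splitting of the filtration.

The relative class $[G^{**}]-[E]$ is the sum of the classes of the complexes $0\to E_{j-1}\to E_j\to G_j^{**}\to0$. These resolve $G_j^{**}/G_j$. By (T3), the multiple is $8\pi^2m_Y$. ∎

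## 5. The key estimate and the energy bound

Let $\nu$ be the sum of $(|F_H|^2+|F_K|^2)\,dV$ and the mass measure of $[\mathcal C]$. For $B_t=B_t(x)$ define the scale-invariant quantities
$$\zeta(x,t)=t^{1-n}\|\beta\|_{L^2(B_t)}+t^{-2n}\|s\|_{L^1(B_t)},$$
$$T(x,t)=t^{2-2n}\int_{B_t}\theta,\qquad N(x,t)=t^{4-2n}\nu(B_t).$$
Decrease $t_0$ so that $t_0\le 1$ and balls of radius $t_0$ lie in nearly Euclidean holomorphic charts. Put $\gamma=1/(4n)$.

**Lemma 7.** *There are $M>1$ and $\zeta_0\in(0,1)$ such that, if $t\le t_0$ and $\zeta(x,t)\le\zeta_0$, then*
$$T(x,t/M)\le C\,\zeta(x,t)^\gamma\,\big(1+N(x,t)+T(x,t)\big).$$

*Proof.* Let $\mathbb D_r\subset\mathbb C$ be the disc of radius $r$. Choose $M$ and rescale coordinates so that $B_{t/M}\subset\mathbb D_1^n$ and $\mathbb D_5^n\subset B_t$. Write $\zeta=\zeta(x,t)$ and $\Gamma=1+N(x,t)+T(x,t)$.

On $\mathbb D_5^n$, (5) and Nash's interpolation inequality give $\|s\|_{L^2}\le C\zeta^{1/(n+1)}\Gamma^{1/2}$. Hence
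$$\int|s||F_K|\le C\zeta^\gamma\Gamma,\qquad\|\Psi\|_{L^1}\le C\Gamma.\tag{13}$$

By symmetry it suffices to bound the integral of the coefficient $\Theta_{1\bar1}$ over $\mathbb D_1^n$. Almost every disc $D_w=\mathbb D_5\times\{w\}$ misses $Z$. Put
$$b(w)=\int_{D_w}(|\beta|^2+|s|),\qquad m(w)=1+\int_{D_w}(|F_H|^2+|F_K|^2).$$
Call $w$ *good* if $D_w$ misses $Z$ and $b(w)\le\zeta^{1/2}$. The other $w$, called *bad*, form a set of measure at most $C\zeta^{1/2}$. Fix a cutoff $\chi(z_1)$ supported in $\mathbb D_3$ and equal to $1$ on $\mathbb D_1$.

*Good discs.* Restrict all objects to a good disc. Let $\alpha=(1-\pi_j)\nabla^H_{z_1}|_{E_j}$ be the second fundamental form, a section of $\operatorname{Hom}(E_j,E/E_j)$. The Codazzi equation gives $|\bar\partial\alpha|\le C|F_H|$, and the curvature of this Hom bundle is at most $C(|F_H|+|\alpha|^2)$.

Let $\tilde\chi$ be a cutoff in $\mathbb D_5$ equal to $1$ on $\mathbb D_4$, and put $J=\int\tilde\chi^2|\alpha|^4$. Integration by parts gives
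$$\|\nabla(\tilde\chi\alpha)\|_{L^2}^2\le C\|\bar\partial(\tilde\chi\alpha)\|_{L^2}^2+C\int(|F_H|+|\alpha|^2)\tilde\chi^2|\alpha|^2\le C(m+J).$$
The planar embedding $W^{1,1}\subset L^2$ gives
$$J\le C\|d(\tilde\chi|\alpha|^2)\|_{L^1}^2\le Cb\big(\|\nabla(\tilde\chi\alpha)\|_{L^2}^2+b\big)\le Cb(m+J).$$
If $\zeta_0$ is small, it follows that $J\le Cm$.

By (2), the function $f$ of the restricted data (with $\lambda=0$) now satisfies $\|f\|_{L^2(\mathbb D_4)}\le C\sqrt m$. Then (4) and the mean value inequality give $\sup_{\mathbb D_3}|s|\le C\sqrt m$. So $\|s\|^2_{L^2(\mathbb D_3)}\le Cb\sqrt m$. Integrating (5) against $\chi$, we get
$$\int_{D_w}\chi\Theta\le C\big(b+\|s\|_{L^2(\mathbb D_3)}^2+\|s\|_{L^2(\mathbb D_3)}\sqrt m\big)\le C\sqrt b\,m .$$
The good discs therefore contribute at most $C\zeta^{1/4}\Gamma$.

*Bad discs.* Put $g(w)=\int_{D_w}\chi\Psi$. By (12), for each $j\ge2$ the distribution
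$$\partial_j\partial_{\bar j}\Psi_{1\bar1}+\partial_1\partial_{\bar1}\Psi_{j\bar j}-\partial_1\partial_{\bar j}\Psi_{j\bar1}-\partial_j\partial_{\bar1}\Psi_{1\bar j}$$
is a measure of mass at most $C\Gamma$. Multiply by $\chi$, integrate in $z_1$, and sum over $j$. By (13) we obtain, on $\mathbb D_5^{n-1}$,
$$\Delta_wg=g_0+\operatorname{div}g_1,$$
where the mass of the measure $g_0$ and the $L^1$ norms of $g_1$ and $g$ are at most $C\Gamma$.

The Newton kernel of $\mathbb R^{2n-2}$ and its gradient are locally in $L^{2n/(2n-1)}$. Hence $\|g\|_{L^{2n/(2n-1)}(\mathbb D_1^{n-1})}\le C\Gamma$. By Hölder's inequality, the integral of $|g|$ over the bad $w\in\mathbb D_1^{n-1}$ is at most $C(\zeta^{1/2})^{1/(2n)}\Gamma=C\zeta^\gamma\Gamma$. By (13), replacing $\Psi$ with $\Theta$ costs at most another $C\zeta^\gamma\Gamma$. ∎

**Proposition 8.** *For small $\varepsilon$ we have $\int_X\theta\le C\eta^\gamma$, $\|F_H\|_{L^2}\le C$, and $N(x,t)\le C$ for all $x$ and $t$.*

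*Proof.* Pair (12) with $\omega^{n-2}$. Using (5), (6), (11) and the Poincaré inequality, we get
$$\|F_H\|_{L^2}^2\le C(1+\|\Psi\|_{L^1})\le C\Big(1+\int\theta\Big).$$
By (10) and (11), $\zeta(x,t_0)\le C\eta$. Lemma 7 on a finite cover then gives $\int\theta\le C\eta^\gamma(1+\int\theta)$. Since $\int\theta$ is finite, the first two claims follow.

The bound on $N$ is now clear for $n=2$. For the part of $\nu$ coming from $[\mathcal C]$ it is Lelong's bound. So let $n\ge3$ and $F\in\{F_H,F_K\}$. By (12), $\operatorname{tr}F^2$ is a closed current with integrable coefficients.

Take coordinates centred at $x$ in which the corresponding base metric equals $\omega_e=i\partial\bar\partial|z|^2$ at the origin. The HE equation gives $|\Lambda_eF|\le C(1+|z||F|)$. The Lelong–Jensen formula [Dem, Ch. III] reads
$$\Big[t^{4-2n}\int_{|z|<t}\operatorname{tr}F^2\wedge\omega_e^{n-2}\Big]_{t=r}^{t=R}=\int_{r<|z|<R}\operatorname{tr}F^2\wedge(i\partial\bar\partial\log|z|^2)^{n-2}.$$
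At a point of the $z_1$-axis, write $iF=\sum\Phi_{ab}\,i\,dz_a\wedge d\bar z_b$. The integrand on the right is a positive constant times
$$|z|^{4-2n}\Big(\sum_{b=1}^n|\Phi_{1b}|^2-\operatorname{tr}(\Phi_{11}\,i\Lambda_eF)\Big)\ge-\tfrac14|z|^{4-2n}|\Lambda_eF|^2 .$$
By unitary invariance, this lower bound holds everywhere. Put $I(t)=t^{4-2n}\int_{|z|<t}|F|^2$. For small $R$, (6) gives
$$I(r)\le C(1+I(R))+CR^2\sup_{r\le t\le R}I(t).$$
Fix $R$ with $CR^2\le\frac12$, take the supremum over $r\in[r_0,R]$, and absorb the last term. The resulting bound is independent of $r_0>0$. ∎

Lemma 7 now reads $T(x,t/M)\le C\zeta(x,t)^\gamma(1+T(x,t))$. Also $T(x,t)\le C\eta^\gamma\le1$ for $t\in[t_0/M,t_0]$. Induction on scales gives the following, for every sufficiently small fixed $\zeta_1>0$:
$$\zeta(x,t)\le\zeta_1\text{ for all }t\in[r,t_0]\quad\Longrightarrow\quad T(x,t)\le1\text{ for all }t\in[r,t_0].\tag{14}$$

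## 6. Proof of Theorem 1

### Balls of bounded curvature

**Lemma 9.** *There is $\zeta_2>0$ with the following property. Suppose $t\le t_0$, $\zeta=\zeta(x,t)\le\zeta_2$, and $|F_H|\le t^{-2}$ on $B_t(x)$. Then $x\notin Z$. If in addition $B_t(x)\cap Z=\emptyset$ and $|F_K|\le t^{-2}$ on $B_t(x)$, then*
$$|s|(x)\le C(\zeta+\varepsilon),\qquad t^{k+1}|\nabla^ka|(x)\le C_k(\zeta+\varepsilon_k).$$

*Proof.* Rescale to $t=1$. Each step below takes place on a slightly smaller ball.

The inclusion $E_j\subset E$ defines a holomorphic section $\tau_j$ of $\Lambda^{\operatorname{rk}E_j}E\otimes(\det E_j)^{-1}$. Give $\det E_j$ the smooth metric $\bigotimes_{k\le j}\det K_k$. Then $\log|\tau_j|^2=\ell_j$ has $L^1$ norm at most $C\zeta$.

Since $L\log(1+|\tau_j|^2)\ge-C$, the section $\tau_j$ is bounded. It is holomorphic and all derivatives of the curvature are bounded, so all its derivatives are bounded too. If $\zeta_2$ is small, the Lipschitz bound and the smallness of $\|\ell_j\|_{L^1}$ force $|\tau_j|\ge\frac12$.

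A nowhere zero decomposable multivector defines a subbundle. This subbundle equals $E_j$, because both are saturated and they agree generically. Hence $x\notin Z$. Moreover $\pi_j$ is a smooth function of $\tau_j$. So $\beta$, $F_{H_G}$ and all their derivatives are bounded.

Under the additional hypotheses, (4) bounds $|s|$. The identity map $(G,K)\to(G,H_G)$ is then a bounded holomorphic section of a bundle whose curvature has bounded derivatives. So all derivatives of $h=e^s$ are bounded.

Integrability and the upper triangular part of the HE equation express $\bar\partial\beta$ and $\Lambda\partial_{H_G}\beta$ as quadratic terms in $\beta$ and $\beta^*$. Regard one factor in each term as a coefficient. This gives a homogeneous real-linear system with injective symbol and uniformly smooth coefficients. Hence $\|\beta\|_{C^k}\le C_k\zeta$.

It follows that $\|\mathcal R\|_{C^k}\le C_k(\zeta+\varepsilon_k)$. Equation (1) can be written
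$$i\Lambda\bar\partial\big(h^{-1}\partial_K(h-1)\big)=\mathcal R,$$
which is a linear elliptic equation for $h-1$ with uniformly smooth coefficients. Interior $W^{k+2,p}$ estimates with $p>2n$ give $\|h-1\|_{C^{k+1}}\le C_k(\zeta+\varepsilon_k)$. Both estimates follow. ∎

### The sharp bound

Fix $\zeta_1\le\zeta_2$ small enough that (14) holds, and that Lemma 9 gives $|s|(x)\le1$ whenever $\zeta\le\zeta_1$ and $\varepsilon$ is small. We prove
$$\int_X\theta\le C\eta^2.\tag{15}$$

Define the joint regularity scale
$$\varrho(x)=\sup\{t\le t_0:\ B_t(x)\cap Z=\emptyset,\ \max(|F_H|,|F_K|)\le t^{-2}\text{ on }B_t(x)\},$$
with $\varrho=0$ on $Z$. This function is $1$-Lipschitz.

By (T1), if $t\le t_0$ and $\varrho(x)<t/4$, then either $B_t(x)$ meets $Z$ or $\nu(B_t(x))\ge\epsilon_*t^{2n-4}$. The Vitali covering lemma, (T4) and the bound $N\le C$ give
$$\operatorname{vol}(\{\varrho<r\}\cap B_t)\le Cr^4t^{2n-4}\qquad(r\le t).$$
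Summing over dyadic $r$ gives $\int_{B_t}\varrho^{-3}\le Ct^{2n-3}$. Apply (T2) with $V=\varrho^{-2}$ and $v=|\phi(s)|$. By (10) and (11), the function
$$W=|\beta|^2+|\nabla\phi(s)|^2+\varrho^{-2}|\phi(s)|^2$$
satisfies $\int_XW\le C\eta^2$. Where $|s|\le1$ we have $\theta\le CW$.

Now let $x\in X^\circ$ satisfy $|s|(x)>1$. By Lemma 9, $\zeta(x,\varrho(x))>\zeta_1$. On the other hand, $\zeta(x,t)\le C\eta<\zeta_1$ for $t\in[t_0/5,t_0]$. So there is a largest $r=r(x)\le t_0$ with $\zeta(x,r)=\zeta_1$, and it satisfies $\varrho(x)\le r\le t_0/5$. By (14),
$$\int_{B_{5r}(x)}\theta\le Cr^{2n-2}.\tag{16}$$

We claim that
$$\int_{B_r(x)}W\ge c\,r^{2n-2}.\tag{17}$$
This is immediate if the $\beta$ term of $\zeta(x,r)$ is at least $\zeta_1/2$. Otherwise $\zeta_1/2\le r^{-2n}\int_{B_r}|s|\le\zeta_1$. By (5), (16) and the Poincaré inequality, $r^{-2n}\int_{B_r}|s|^2\le C$. Since $|s|\le C|\phi(s)|(1+|s|)$, the Cauchy–Schwarz inequality gives $r^{-2n}\int_{B_r}|\phi(s)|^2\ge c$. Finally $\varrho\le2r$ on $B_r(x)$, and (17) follows.

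Choose disjoint balls $B_{r(x)}(x)$ whose fivefold enlargements cover $\{|s|>1\}$. Summing (16) and (17) over these balls gives $\int_{\{|s|>1\}}\theta\le C\int_XW$. This proves (15).

By (5), (11) and (15), the $W^{1,2}$ norm of $|s|$ is at most $C\eta$. The embedding $W^{1,2}\subset L^{2n/(n-1)}$ and Hölder's inequality then give
$$\|s\|_{L^2}\le C\eta,\qquad\zeta(x,t)\le C\eta\,t^{1-n}.\tag{18}$$

### Part 1

The upper bounds follow from Proposition 8, (5) and (15).

For the lower bound let $a'=u'_*A-A_0$. We may assume $a'\in L^2$. The projection $p_j$ onto $G_j$ is $A_0$-parallel, so
$$\operatorname{tr}(p_jF_{u'_*A})=\operatorname{tr}F_{K_j}+d\operatorname{tr}(p_ja')+\operatorname{tr}(p_j\,a'\wedge a').$$
Integrate this against $i\chi_r\omega^{n-1}/(n-1)!$. Since $d\omega^{n-1}=0$ and $\|d\chi_r\|_{L^2}\to0$, the exact term vanishes in the limit. We obtain
$$2\pi\operatorname{rk}(G_j)\,|\mu_\omega(E)-\mu_\omega(G_j)|\le C\|a'\|_{L^2}^2 .$$

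### Part 2

Let $t=\kappa\rho(x)$ with $0<\kappa\le t_0/4$. Pair (12) with $\omega^{n-2}$ times a cutoff supported in $B_{2t}(x)$ and equal to $1$ on $B_t(x)$. By (6), (15) and (18),
$$t^{4-2n}\int_{B_t}|F_H|^2\le C\kappa^4+Ct^{2-2n}\int_{B_{2t}}|\Psi|\le C\kappa^4+C(\eta t^{1-n})^2+C\eta t^{1-n}.$$
Fix $\kappa$ so that the first term is at most $\epsilon_*/2$. If $\eta\rho(x)^{1-n}$ is small enough, (T1) gives $|F_H|\le t^{-2}$ on $B_{t/4}(x)$, and (18) gives $\zeta(x,t/4)\le\zeta_2$. Lemma 9 on $B_{t/4}(x)$ yields
$$|\nabla^ka|(x)\le C_kt^{-k-1}(\eta t^{1-n}+\varepsilon_k),$$
which implies the claim.

### Part 3

By (18), $\zeta(x,t)\le\zeta_2$. If $|F_H|\le t^{-2}$ on $B_t(x)$, Lemma 9 would give $x\notin Z$.

### Part 4

By (12) and (15), the left side is at most
$$C\eta^2\|\partial\bar\partial\xi\|_\infty+C\int|s||F_K||\partial\bar\partial\xi| .$$
The first bound follows from (18) and $F_K\in L^2$. For the second it suffices to prove $\|s\|_{L^1}\le C\varepsilon$.

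Put $Q=\chi(|s|^2)(e^s-1)$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[4,\infty)$. Use (1), (3) and the identity $i\Lambda(\partial_K\bar\partial+\bar\partial\partial_K)e^s=[i\Lambda F_K-\lambda,e^s]$. On $\{|s|\le2\}$ they give
$$|\mathcal Le^s|+\big|L|s|^2\big|\le C(|\nabla s|^2+f).$$
By (10) and (11), it follows that $\|\mathcal LQ\|_{L^1}\le C(\eta^2+\varepsilon)\le C\varepsilon$.

Also $|Q-s|+|\phi(s)-s|\le C|s|^2$, and the integral of $|s|^2$ is at most $C\varepsilon$. Our normalisation of $K_j$ therefore gives $|\int\operatorname{tr}Q_j\,dV_{\omega_0}|\le C\varepsilon$ for each block $Q_j$. By (8), $\|Q\|_{L^1}\le C\varepsilon$. Hence $\|s\|_{L^1}\le C\varepsilon$.

The bundle $E$ entered the uniform estimates only through the $G_j$, the metrics $K_j$, the set $Z$ and the cycle $\mathcal C$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

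Let $\mathcal F\subset E$ be a saturated subsheaf with $\mu_\omega(\mathcal F)=\mu_\omega(E)$. For a fixed smooth metric on $E$, the Chern–Weil formula reads
$$2\pi\deg_\omega\mathcal F=\int\big(\operatorname{tr}(\pi_{\mathcal F}\,i\Lambda_\omega F)-|\bar\partial\pi_{\mathcal F}|^2\big)\,dV_\omega .$$
It bounds $\|\bar\partial\pi_{\mathcal F}\|_{L^2}$ uniformly. The same formula for $\omega_0$ then gives $\mu_{\omega_0}(\mathcal F)\ge\mu_{\omega_0}(E)-C\varepsilon$.

Let $\mathcal F_j$ be the image of $\mathcal F\cap E_j$ in $G_j$. The numbers $d_j=\operatorname{rk}(\mathcal F_j)\mu_{\omega_0}(E)-\deg_{\omega_0}\mathcal F_j$ are nonnegative, and their sum is at most $C\varepsilon$. There is a fixed $c>0$ such that $d_j\ge c$ in each of the following cases.

* If $0<\operatorname{rk}\mathcal F_j<\operatorname{rk}G_j$, apply the Chern–Weil formula for $K_j$ to the saturation of $\mathcal F_j$. Then apply the Poincaré inequality for trace-free endomorphisms of the stable bundle $G_j$.
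* If $\mathcal F_j$ has full rank and the support of $G_j/\mathcal F_j$ contains a divisor, use Lelong's lower bound for the volume of a divisor.

So for small $\varepsilon$, each $\mathcal F_j$ is zero or agrees with $G_j$ outside codimension two.

We show by induction on $j$ that $\mathcal F_j\in\{0,G_j\}$ and that $\mathcal F\cap E_j$ is a subbundle. The sheaf $\mathcal F_j$ is saturated in the bundle $E_j/(\mathcal F\cap E_{j-1})$. It is therefore reflexive, and so it equals $0$ or $G_j$. Then $E_j/(\mathcal F\cap E_j)$ is an extension of $G_j/\mathcal F_j$ by $E_{j-1}/(\mathcal F\cap E_{j-1})$, so it is locally free.

Apply this to every term of an $\omega$-Jordan–Hölder filtration of $E$. It shows that $\mathrm{Gr}_\omega(E)$ is a bundle with a filtration whose quotients are the $G_j$ in some order. This bundle is $\omega$-polystable, so Theorem 1 applies to it, with constants depending only on the $G_j$. Since $Z=\emptyset$, the function $\rho$ is bounded below, and part 2 gives the estimate on all of $X$. ∎

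## References

[AH] M. Atiyah, F. Hirzebruch, *Analytic cycles on complex manifolds*, Topology 1 (1962).

[BS] S. Bando, Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994.

[CT] A. Clarke, C. Tipler, *Semi-stability and local wall-crossing for hermitian Yang–Mills connections*, arXiv:2304.05245.

[CW] X. Chen, R. Wentworth, *Compactness for Ω-Yang–Mills connections*, arXiv:2106.09131.

[CZ] Chen, Zhang, *Stable reflexive sheaves over compact Gauduchon manifolds*, 2024.

[De] R. Delloque, *Continuity of HYM connections with respect to metric variations*, arXiv:2403.16814.

[Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[Do] S. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[Fe] C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. 9 (1983).

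[Kl] N. Klemyatin, *Limiting properties of Hermitian–Einstein metrics under variation of the Kähler class*, arXiv:2611.03025.

[LY] J. Li, S.-T. Yau, *Hermitian–Yang–Mills connection on non-Kähler manifolds*, in Mathematical Aspects of String Theory, World Scientific, 1987.

[Pa] C.-M. Pan, *Gauduchon metrics and Hermite–Einstein metrics on non-Kähler varieties*, arXiv:2503.02759.

[Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

[SW] B. Sibley, R. Wentworth, *Analytic cycles, Bott–Chern forms, and singular sets for the Yang–Mills flow on Kähler manifolds*, arXiv:1402.3808.

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).
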